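\documentclass[12pt,journal,final,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,bm,cite}
\usepackage{algpseudocode}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\defeq}{\triangleq}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{The Exact Memory-Rate Region of\\ Hierarchical Coded Caching with Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Content delivery networks place caches at several levels of a tree, and coded multicasting can be used on each of its links. Outside special cases, the resulting tradeoff between cache sizes and link rates has been known only up to constant factors.

We study this tradeoff for many users and many files, on trees of any shape and depth with arbitrary cache sizes and link rates. The cache size that a user needs is given by an explicit integral along the path from the server to that user. A new top-down scheme attains these values on all paths at once, for any number of users and files. An exactly matching lower bound holds for every code with linear placement, every code that caches files separately, and every code whose signals depend only on the requested files. For unrestricted codes, we prove the lower bound within a factor of two in user memory and one file in rate. We also prove, for unrestricted codes, a conjecture of Karamchandani, Niesen, Maddah-Ali, and Diggavi on the tension between layers.
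\end{abstract}

\section{Introduction}
\label{Sec:Intro}

A video usually passes several caches on its way to the viewer: a regional mirror, a local one, and finally the viewer's own device. These caches can be filled in advance. The operator has to decide what each of them should store, and how much capacity each link then needs at the busiest time.

For a single layer of caches, Maddah-Ali and Niesen~\cite{MN14,MN15} showed that coded multicasting keeps the required rate bounded as the number of users grows. If every user can store a fraction $\nu$ of the library, then rate $(1-\nu)/\nu$ serves any number of users. Coded multicasting is exactly optimal under uncoded placement~\cite{WTP,YMA18}. For unrestricted codes and large libraries, Yu, Maddah-Ali, and Avestimehr~\cite{YMA19} showed that it is optimal within a factor of two, and exactly optimal for up to five users or in part of the memory range.

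Karamchandani, Niesen, Maddah-Ali, and Diggavi~\cite{KNMD} extended coded caching to symmetric networks with two layers. They determined the rate region within a multiplicative gap of $60$ and an additive gap of $16$. Within this gap, both layers can operate at their minimum rates simultaneously. They conjectured that this is not true exactly. Later work lowered the rate of the first layer~\cite{ZWX,WWC}, gave combinatorial constructions that are optimal in certain regimes~\cite{KWC}, and used coded placement~\cite{PRR24,PRR25}. The tension between the layers has also been studied in a small example; see the account in~\cite{PRR24}.

Several basic questions remain. What is the exact tradeoff, and how much tension does the approximation hide? What happens with more than two layers? In an asymmetric tree, different branches would like different things from the caches and links that they share. Do they interfere with each other? Finally, can coding inside the caches help?

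In this work, we answer these questions in the regime for which coded caching was designed, namely when the network has to support an arbitrarily large population of users and an arbitrarily large library. We give a formula for the memory that a user needs, and it involves only the caches and links between that user and the server. Hence there is no tension between branches. There is tension between layers, and the formula quantifies it. The scheme that attains the formula uses uncoded placement. Each mirror chooses its content by a water-filling rule, and removes interference from the coded messages that it forwards. The lower bound allows arbitrary linear coding across files in all caches together with arbitrary delivery. It also allows arbitrary nonlinear placement if either the placement acts on each file separately or the signals depend only on the requested files.

Our results have two limits. First, we do not prove the exact lower bound for codes outside these three classes. That question already contains the single-layer problem left open in~\cite{YMA19}. For such codes we obtain a factor of two in user memory and an additive term of one in the rates. Second, the bounds meet only as the number of users per access point grows. They are not informative when these users together can store only a small multiple of the library.

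Section~\ref{Sec:Setting} introduces the model, and Section~\ref{Sec:Prelim} recalls the schemes we build on. We state and discuss the results in Section~\ref{Sec:Results} and describe the scheme in Section~\ref{Sec:Scheme}. Section~\ref{Sec:Proof} proves the main theorem from an inequality established in Appendices~\ref{App:Local} and~\ref{App:Linear}. Appendices~\ref{App:General} and~\ref{App:Tension} treat unrestricted codes.

\section{Problem Setting}
\label{Sec:Setting}

The network is a finite rooted tree. We write $w\preceq v$ if $w$ lies on the path from the root to $v$, and $w\prec v$ if in addition $w\neq v$. The set of nodes $u$ with $w\prec u\preceq v$ is denoted by $(w,v]$.

The root $0$ is a server holding a library $W=(W_1,\dots,W_N)$ of independent files. Each file is uniform on $\mathbb{F}_q^F$, where $q$ is a prime.\footnote{A code that is linear over an extension field is linear over its prime field, so this covers all finite fields.} All sizes and entropies are measured in files. Every other node $v$ is a \emph{mirror} with a cache of size $\mu_vN$, where $\mu_v\in[0,1]$. Each node $v$ transmits over an error-free broadcast link of rate $R_v$, which is heard by its children and by the users attached to it. A node with users attached is an \emph{access node}. Access node $c$ has $K_c$ users, each with a cache of size $\nu_cN$. The network of~\cite{KNMD} has $K_1$ mirrors directly below the root, with $\mu_c=M_1/N$, $\nu_c=M_2/N$, and $K_c=K_2$.

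In the \emph{placement phase}, every cache is filled with a function of the library. In the \emph{delivery phase}, each user $k$ requests a file $d_k$, and the demand $\bm d=(d_k)$ is made known to all nodes. The server sends a function of the library. Each mirror sends a function of its cache and of the signal from its parent. Each user decodes from its cache and the signal of its access node.

\begin{definition}
The tuple $(\bm\mu,\bm\nu,\bm R)$ is \emph{feasible} for given $N$ and $(K_c)$ if, for every $\varepsilon>0$, there is a code with $F\ge1/\varepsilon$ that exceeds each cache size and rate by at most $\varepsilon$ and has error probability at most $\varepsilon$ for every demand.\footnote{Shared randomness does not change this notion. There are finitely many demands, so some value of the random seed has vanishing error probability for all of them.} The tuple is \emph{scalable} if it is feasible for all $N$ and all $(K_c)$.
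\end{definition}

\begin{definition}
\label{Def:Structured}
A code is \emph{structured} if it has at least one of the following properties.
\begin{enumerate}
\item \emph{Linear placement:} the content of each cache is a linear function of the library. Different files may be mixed.
\item \emph{File-wise placement:} the content of each cache consists of $N$ parts, the $n$th being an arbitrary function of $W_n$.
\item \emph{Request-only delivery:} for every demand, the signal of each access node is a function of the files requested in that demand.
\end{enumerate}
\end{definition}

The first two properties place no restriction on delivery, and the third places none on the caches. Uncoded placement has both of the first two properties.

\section{Preliminaries}
\label{Sec:Prelim}

We recall the decentralized scheme of~\cite{MN15} for one link. Each symbol position is labeled with a set $T$ of users, which contains every user independently with probability $\sigma$. The users in $T$ store this position of every file. For a set $S$ of users and $k\in S$, let $V_{k,S}$ be the part of file $d_k$ with label $S\setminus\{k\}$. The server sends $\sum_{k\in S}V_{k,S}$ for every $S$, and each user in $S$ knows all summands but its own.

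Let $P$ be the distribution of the labels, and write $\sigma=1/(1+\rho)$. Then
\begin{equation}
\label{Eqn:Balance}
P(S\setminus\{k\})=\rho\,P(S)\qquad\text{for all } k\in S.
\end{equation}
The sum for $S$ therefore has length at most $\rho P(S)$, and the total rate is at most $\rho$. In other words, serving a fraction $x$ of each file at rate $x\rho$ takes user memory $x/(1+\rho)$, whatever the number of users.

The two-layer scheme of~\cite{KNMD} has two parameters $\alpha$ and $\beta$. For $\alpha=M_1/N$, all mirrors store the same $\alpha$ fraction of every file and serve it to their users. The server serves the rest through the mirrors. Each user devotes a $\beta$ fraction of its cache to the first part and the remainder to the second.

\section{Main Results}
\label{Sec:Results}

Write $[x]^+\defeq\max\{x,0\}$. For $w\preceq v$, let
\begin{equation}
a_{w,v}\defeq\Bigl[1-\sum_{u\in(w,v]}\mu_u\Bigr]^+ .
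\end{equation}
This is the fraction of the library that does not fit into the mirrors between link $w$ and the users of $v$. In particular, $a_{v,v}=1$.

\begin{definition}
For a node $v$, define
\begin{equation}
\label{Eqn:NuStar}
g_v(y)\defeq\max_{w\preceq v}\bigl[(1-y)a_{w,v}-yR_w\bigr]^+,
\qquad
\nu_v^\star(\bm\mu,\bm R)\defeq2\int_0^1g_v(y)\,dy .
\end{equation}
\end{definition}

\begin{theorem}
\label{Thm:Main}
Consider any tree. The tuple $(\bm\mu,\bm\nu,\bm R)$ is scalable with structured codes if and only if
\begin{equation}
\label{Eqn:Region}
\nu_c\ge\nu_c^\star(\bm\mu,\bm R)\qquad\text{for every access node } c.
\end{equation}
More precisely:
\begin{enumerate}
\item If~\eqref{Eqn:Region} holds, then the tuple is feasible for all $N$ and $(K_c)$, using uncoded placement and linear request-only delivery.
\item If the tuple is feasible for some $N$ and $(K_c)$ with structured codes, then for every access node $c$ and every $1\le K\le K_c$,
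\begin{equation}
\label{Eqn:Converse}
\nu_c\ge\nu_c^\star(\bm\mu,\bm R)-\frac4K-\frac{2K^2}{N}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{Sec:Proof}. Since $\nu_c^\star$ depends only on the path to $c$, the region of the tree is the intersection of the regions of its paths. Each group of users does as well as if it had all caches and links above it to itself.

The formula has a geometric reading. Let $\Lambda_c$ be the largest convex function on $[0,1]$ that lies on or below the origin and the points $(a_{w,c},R_w)$, $w\preceq c$. For $z\ge0$,
\[
\max_{w\preceq c}\,[za_{w,c}-R_w]^+=\max_{0\le u\le1}\bigl(zu-\Lambda_c(u)\bigr)=\int_0^1[z-\Lambda_c'(u)]^+\,du .
\]
Combine this with the identity
\begin{equation}
\label{Eqn:Identity}
2\int_0^1[(1-y)-y\rho]^+\,dy=\frac1{1+\rho},\qquad \rho\ge0,
\end{equation}
to obtain
\begin{equation}
\label{Eqn:Hull}
\nu_c^\star=\int_0^1\frac{du}{1+\Lambda_c'(u)} .
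\end{equation}
Thus the links that matter are those on the lower convex hull, and each slope of the hull is the rate at which some part of the file is served. For two layers, \eqref{Eqn:Hull} gives the following.

\begin{corollary}
\label{Cor:Two}
Consider the network of~\cite{KNMD} with any number of mirrors. Let $\mu=M_1/N$ and $\nu=M_2/N$, and let $R_1$ and $R_2$ be the rates of the server and of each mirror. These parameters are scalable with structured codes if and only if
\begin{equation}
\nu\ge
\begin{cases}
\dfrac1{1+R_2}, & R_1\ge(1-\mu)R_2,\\[1em]
\dfrac{(1-\mu)^2}{1-\mu+R_1}+\dfrac{\mu^2}{\mu+R_2-R_1}, & R_1<(1-\mu)R_2.
\end{cases}
\end{equation}
\end{corollary}

The scheme recalled in Section~\ref{Sec:Prelim} attains this region. Take $\alpha=\mu$, with $\beta=\mu$ in the first case and $\beta\nu=\mu^2/(\mu+R_2-R_1)$ in the second. So, with many users and for a suitable $\beta$, the scheme of~\cite{KNMD} is exactly optimal among structured codes.

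\begin{example}
\label{Ex:Tension}
Let $M_1=M_2=N/2$. By Corollary~\ref{Cor:Two}, the boundary of the region is
\[
R_2=R_1+\frac1{4R_1}\qquad\text{for }0<R_1\le\tfrac12,
\]
and $R_2=1$ for $R_1\ge\frac12$. Each rate can approach its own minimum, but the two cannot do so together. As the first rate tends to zero, the second grows without bound.
\end{example}

We now drop all assumptions on the code. Let $\bm R+\bm1$ denote the rates obtained by adding one to every $R_v$.

\begin{theorem}
\label{Thm:General}
If $(\bm\mu,\bm\nu,\bm R)$ is feasible for some $N$ and $(K_c)$, then for every access node $c$ and every $1\le K\le K_c$,
\begin{equation}
\nu_c\ge\frac12\,\nu_c^\star(\bm\mu,\bm R+\bm1)-\frac1K-\frac KN .
\end{equation}
\end{theorem}

Hence any scalable tuple can be realized by our scheme after doubling the user caches and adding one to each rate. The mirrors need no extra memory, and the constants do not depend on the tree.

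For one mirror and $M_1=M_2=N/2$, the pair $(R_1,R_2)=(0,K_2/2)$ is achieved in~\cite[Section~IV]{KNMD}, and it is conjectured there that $(0,1)$ is not achievable. The next theorem proves this for all $N\ge K_2\ge3$. For $K_2\le2$, the pair $(0,1)$ is achievable, since then $K_2/2\le1$.

\begin{theorem}
\label{Thm:Tension}
Consider one mirror with $K_2$ users and $M_1=M_2=N/2$. If the rate pair $(0,R_2)$ is feasible, then
\begin{equation}
\label{Eqn:Tension}
R_2\ge\frac12\sum_{i=0}^{K_2-1}\Bigl(1-\frac1N\Bigr)^i .
\end{equation}
The right-hand side is at least $19/18$ when $N\ge K_2\ge3$, and it tends to $K_2/2$ as $N\to\infty$.
\end{theorem}

Theorems~\ref{Thm:General} and~\ref{Thm:Tension} are proved in Appendices~\ref{App:General} and~\ref{App:Tension}.

\section{Caching Scheme}
\label{Sec:Scheme}

Every node $o$ originates one stream of coded messages, made from the content that it stores. All users below $o$ share this stream. The difficulty is to choose the contents of the mirrors so that every branch can use the same streams without loss.

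We identify the symbol positions in a file with $[0,1]$ and treat all files alike. The scheme cuts $[0,1]$ into a number of pieces that does not depend on $F$. Rounding the pieces, and lengthening each message by a bounded number of symbols, therefore costs only $O(1/F)$ in memory and rate. Since $\nu_c^\star$ is continuous in $\bm\mu$, we may assume that $\mu_v<1$ for every mirror.

\subsection{Placement at the Mirrors}

For $o\preceq v$, let $U_{o,v}$ be the set of positions stored at $o$ but at no node of $(o,v]$, and let $x_{o,v}$ be its measure. For fixed $v$, these sets partition $[0,1]$. To each of them we assign a finite rate $\rho_{o,v}\ge0$, and we put $n_{o,v}\defeq x_{o,v}\rho_{o,v}$. This will be the length of the part of stream $o$ that is carried on link $v$.

At the root, $U_{0,0}=[0,1]$ and $\rho_{0,0}=R_0$. The mirrors are processed from the top down by Algorithm~\ref{Alg:Mirror}. A mirror first stores positions that its parent serves at the lowest rates. The stream lengths stay the same, so the rates of the remaining positions rise to a common level $\theta$. The mirror then lowers the highest rates to a common level $\tau$ so that everything fits on its own link.

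\begin{algorithm}
\caption{Placement at mirror $v$ with parent $p$}
\label{Alg:Mirror}
\begin{algorithmic}[1]
\If{the sets $U_{o,p}$ with $\rho_{o,p}=0$ have total measure at least $\mu_v$}
\State set $\theta=0$, and store positions of total measure $\mu_v$ from these sets
\Else
\State choose $\theta>0$ such that $\sum_{o\preceq p}x_{o,p}[1-\rho_{o,p}/\theta]^+=\mu_v$ \label{Line:Theta}
\State store a fraction $[1-\rho_{o,p}/\theta]^+$ of each set $U_{o,p}$
\EndIf
\State set $\tilde\rho_o=\max\{\rho_{o,p},\theta\}$ for $o\preceq p$, and $\tilde\rho_v=\infty$
\State let $\tau\in[0,\infty]$ be the largest value with $\sum_{o\preceq v}x_{o,v}\min\{\tilde\rho_o,\tau\}\le R_v$, omitting terms with $x_{o,v}=0$
\State set $\rho_{o,v}=\min\{\tilde\rho_o,\tau\}$ if $x_{o,v}>0$, and $\rho_{o,v}=0$ otherwise
\end{algorithmic}
\end{algorithm}

The value $\theta$ in Line~\ref{Line:Theta} exists by continuity. Indeed, as $\theta$ goes from $0$ to $\infty$, the sum goes from the measure of the positions with rate zero to $1$. The rates $\rho_{o,v}$ are finite because $\tau<\infty$ whenever $x_{v,v}=\mu_v>0$.

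\begin{lemma}
\label{Lem:Profile}
For every node $v$, with parent $p$ if $v\neq0$,
\begin{subequations}
\begin{align}
n_{o,v}&\le n_{o,p}\qquad\text{for } o\prec v, \label{Eqn:Nested}\\
\sum_{o\preceq v}n_{o,v}&\le R_v, \label{Eqn:Load}\\
\psi_v(z)\defeq\sum_{o\preceq v}x_{o,v}[z-\rho_{o,v}]^+&=\max_{w\preceq v}\,[za_{w,v}-R_w]^+\qquad\text{for } z\ge0. \label{Eqn:Psi}
\end{align}
\end{subequations}
\end{lemma}

\begin{IEEEproof}
The claims are clear at the root. For a mirror $v$ and $o\prec v$, the construction gives $x_{o,v}\tilde\rho_o=n_{o,p}$, which implies~\eqref{Eqn:Nested}. The choice of $\tau$ gives~\eqref{Eqn:Load}.

We prove~\eqref{Eqn:Psi} by induction. Let $\tilde\psi(z)\defeq\sum_{o\prec v}x_{o,v}[z-\tilde\rho_o]^+$. If $z\ge\theta$, then for each $o\prec v$,
\[
x_{o,v}[z-\tilde\rho_o]^+=x_{o,p}[z-\rho_{o,p}]^+-z(x_{o,p}-x_{o,v}),
\]
so $\tilde\psi(z)=\psi_p(z)-z\mu_v$. If $0<z<\theta$, then $\tilde\psi(z)=0$ and $\psi_p(z)/z=\sum_ox_{o,p}[1-\rho_{o,p}/z]^+\le\mu_v$. In both cases,
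\[
\tilde\psi(z)=[\psi_p(z)-z\mu_v]^+=\max_{w\prec v}\,[za_{w,v}-R_w]^+ ,
\]
where we used the induction hypothesis and $a_{w,v}=[a_{w,p}-\mu_v]^+$.

Next, $h(z)\defeq z-\tilde\psi(z)=\sum_{o\preceq v}x_{o,v}\min\{\tilde\rho_o,z\}$ is continuous and nondecreasing. By the choice of $\tau$,
\[
z-\psi_v(z)=h(\min\{z,\tau\})=\min\{h(z),R_v\}.
\]
Hence $\psi_v(z)=\max\{\tilde\psi(z),z-R_v\}$, which is~\eqref{Eqn:Psi}.
\end{IEEEproof}

\begin{example}
Let $R_0=1$, and let $v$ be a child of the root with $\mu_v=1/2$ and $R_v=3$. Then $\theta=2$ and $\tau=4$. Link $v$ carries one unit of the server's stream and two units of its own.

Let $u$ be a child of $v$ with $\mu_u=1/2$ and $R_u=7$. Then $\theta=6$ and $\tau=8$. Mirror $u$ stores a third of each file from $U_{0,v}$ and a sixth from $U_{v,v}$. It thus duplicates part of its parent's cache, although it could avoid doing so. If $u$ stored exactly the complement of that cache, its users would need three units of stream $v$. Users attached to $v$ need one unit of the server's stream, and these four units would not fit on link $v$. With the duplication, both groups use the same three units.
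\end{example}

\subsection{Placement at the Users}

Fix a node $o$, and let $\mc K_o$ be the set of users attached to access nodes $c\succeq o$. Let $P_o$ be the distribution of a random subset of $\mc K_o$ that contains each user of $c$ independently with probability $1/(1+\rho_{o,c})$.

Give every position stored at $o$ a label $T\subseteq\mc K_o$, called its \emph{$o$-label}, in such a way that the labels have distribution $P_o$ within each set $U_{o,c}$. This is done by splitting every cell of the common refinement of these sets in the proportions $P_o$. A user of $c$ stores a position in $U_{o,c}$ if and only if it belongs to the $o$-label of that position.

By~\eqref{Eqn:Identity} and~\eqref{Eqn:Psi}, the fraction of the library stored by a user of $c$ is
\begin{equation}
\label{Eqn:Memory}
\sum_{o\preceq c}\frac{x_{o,c}}{1+\rho_{o,c}}
=2\int_0^1y\,\psi_c\Bigl(\frac{1-y}{y}\Bigr)dy=\nu_c^\star .
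\end{equation}

\subsection{Delivery}
\label{Sec:Delivery}

Let $S\subseteq\mc K_o$, and let $k\in S$ be a user of $c$. Denote by $V^o_{k,S}$ the symbols of file $d_k$ at those positions of $U_{o,c}$ whose $o$-label is $S\setminus\{k\}$. As in~\eqref{Eqn:Balance}, its length is
\begin{equation}
\label{Eqn:Length}
x_{o,c}P_o(S\setminus\{k\})=n_{o,c}P_o(S).
\end{equation}
By~\eqref{Eqn:Nested}, this is at most $n_{o,o}P_o(S)$. Node $o$ stores all of these symbols. It pads each $V^o_{k,S}$ with trailing zeros to length $n_{o,o}P_o(S)$, as is done for unequal caches in~\cite{WLTL}, and sends the message
\[
\sum_{k\in S}V^o_{k,S}
\]
for every $S$. These messages form stream $o$.

A mirror $v\succ o$ keeps the initial segment of length $n_{o,v}P_o(S)$ of each such message, which is possible by~\eqref{Eqn:Nested}. From each symbol of this segment, it subtracts all remaining summands whose positions it stores. It then forwards the result. Summing over $S$ and $o$, the rate on link $v$ is $\sum_{o\preceq v}n_{o,v}\le R_v$.

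Consider a user $k$ of $c$, a node $o\preceq c$, and a set $S\ni k$. By~\eqref{Eqn:Length}, the segment that reaches $k$ is exactly as long as $V^o_{k,S}$. No symbol of $V^o_{k,S}$ has been subtracted, because no node of $(o,c]$ stores a position of $U_{o,c}$.

Any other summand that is still present belongs to some user $k'\in S\setminus\{k\}$. Its position is stored at $o$ and at no node of $(o,c]$, so it lies in $U_{o,c}$. Its $o$-label is $S\setminus\{k'\}$, which contains $k$. User $k$ therefore stores this summand and can remove it. In this way $k$ recovers $V^o_{k,S}$ for all $o$ and $S$, and these are all the symbols of its file that are missing from its cache.

\section{Proof of Theorem~\ref{Thm:Main}}
\label{Sec:Proof}

\subsection{Proof of Part 1}

Mirror $v$ stores a fraction $\mu_v$ of each file, and by~\eqref{Eqn:Memory} a user of $c$ stores a fraction $\nu_c^\star$. Section~\ref{Sec:Delivery} shows that the rates are met and that every user decodes. The placement is uncoded, and all signals are linear in the requested files. \hfill\IEEEQED

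\subsection{Proof of Part 2}
\label{Sec:ProofConverse}

Fix an access node $c$ and $K$ of its users, with cache contents $Z_1,\dots,Z_K$. We abbreviate $\nu=\nu_c$, $a_w=a_{w,c}$, and $g=g_c$. Here and in the appendices, $N$ and the numbers of users are fixed, and $o(1)$ denotes a term that vanishes with $\varepsilon$.

For $w\preceq c$, let $B_w$ be the joint content of the mirrors in $(w,c]$. It grows as $w$ moves toward the root. For any demand, the signal $Y$ sent by $c$ is a function of $B_w$ and the signal sent by $w$. With Fano's inequality, we obtain
\begin{equation}
\label{Eqn:Facts}
\begin{aligned}
H(Y\mid B_w)&\le R_w+o(1), & H(W\mid B_w)&\ge a_wN-o(1),\\
H(W_{d_k}\mid Y,Z_k)&=o(1), & H(Z_k)&\le\nu N+o(1).
\end{aligned}
\end{equation}
The main step is the following inequality.

\begin{proposition}
\label{Prop:Key}
Let $s\le K$ and $c\succeq w_1\succeq w_2\succeq\dots\succeq w_s$. If the tuple is feasible with structured codes, then
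\begin{equation}
\label{Eqn:Key}
\frac{K(K+1)}2\Bigl(\nu+\frac{2K^2}N\Bigr)\ge\sum_{\lambda=1}^s\bigl((K+1-\lambda)a_{w_\lambda}-(\lambda+1)R_{w_\lambda}\bigr).
\end{equation}
\end{proposition}

By passing to a subsequence, we may assume that all codes have the same one of the properties in Definition~\ref{Def:Structured}. Appendix~\ref{App:Local} treats request-only delivery and file-wise placement, and Appendix~\ref{App:Linear} treats linear placement.

The next lemma shows that the terms of~\eqref{Eqn:Key} can be maximized one at a time.

\begin{lemma}
\label{Lem:Monotone}
For $z>0$, let $w(z)$ be the node closest to the root among those that maximize $a_w-zR_w$ over $w\preceq c$. If $z<z'$, then $w(z)\succeq w(z')$.
\end{lemma}

\begin{IEEEproof}
Suppose that $w=w(z)\prec w'=w(z')$. Then $a_{w'}\ge a_w$, and the optimality of $w$ gives
\[
z(R_{w'}-R_w)\ge a_{w'}-a_w\ge0.
\]
The same inequality then holds with $z'$ in place of $z$. So $w$ is also a maximizer for $z'$, contrary to the choice of $w'$.
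\end{IEEEproof}

The function $g$ is nonincreasing and takes values in $[0,1]$. Let $s$ be the number of $\lambda\in\{1,\dots,K\}$ with $g\bigl(\frac{\lambda+1}{K+2}\bigr)>0$, and let $w_\lambda=w\bigl(\frac{\lambda+1}{K+1-\lambda}\bigr)$. This choice is admissible by Lemma~\ref{Lem:Monotone}. The right-hand side of~\eqref{Eqn:Key} becomes
\[
(K+2)\sum_{\lambda=1}^Kg\Bigl(\frac{\lambda+1}{K+2}\Bigr)
\ge(K+2)^2\int_{2/(K+2)}^1g(y)\,dy
\ge\frac{(K+2)^2}2\Bigl(\nu_c^\star-\frac4{K+2}\Bigr).
\]
Since $K(K+1)\le(K+2)^2$, this proves~\eqref{Eqn:Converse}. Letting first $N$ and then $K$ tend to infinity shows that~\eqref{Eqn:Region} is necessary for scalability with structured codes. \hfill\IEEEQED

\appendices

\section{Lower Bound for Request-Only Delivery and File-Wise Placement}
\label{App:Local}

We let the requests slide over a list of files, so that each user decodes a new file in each step. A similar pattern of demands underlies the second converse of~\cite{YMA19}. We write $V_{<k}$ for $(V_1,\dots,V_{k-1})$, and similarly for other ranges.

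\begin{lemma}
\label{Lem:Stair}
Let $s\le K$, and let $C$, $V_1,\dots,V_K$, and $A_1,\dots,A_s$ be random variables such that $A_{\lambda-1}$ is a function of $A_\lambda$. Suppose that
\[
H(V_{k+\lambda-1}\mid Z_k,A_\lambda)=o(1)
\]
for all $\lambda\le s$ and $k\le K+1-\lambda$. Then
\begin{equation}
\label{Eqn:Stair}
\sum_{k=1}^K\bigl(H(Z_k\mid C,V_{<k})-H(Z_k\mid C,V_{\le K},A_s)\bigr)
\ge\sum_{\lambda=1}^sH(V_{\ge\lambda}\mid C,V_{<\lambda},A_\lambda)-o(1).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $A_0$ be constant, and put $h_{k,\lambda}\defeq H(Z_k\mid C,V_{<k+\lambda},A_\lambda)$. Let $m_k\defeq\min\{s,K+1-k\}$. For $1\le\lambda\le m_k$ and $i=k+\lambda-1$,
\begin{align*}
h_{k,\lambda-1}
&\ge H(Z_k\mid C,V_{<i},A_\lambda)\\
&=h_{k,\lambda}+I(Z_k;V_i\mid C,V_{<i},A_\lambda)\\
&\ge h_{k,\lambda}+H(V_i\mid C,V_{<i},A_\lambda)-o(1).
\end{align*}
Sum over $\lambda$ and $k$, and use $h_{k,m_k}\ge H(Z_k\mid C,V_{\le K},A_s)$. For fixed $\lambda$, the index $i$ runs from $\lambda$ to $K$, and the chain rule gives the right-hand side of~\eqref{Eqn:Stair}.
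\end{IEEEproof}

If $N<K$, then~\eqref{Eqn:Key} is trivial, so assume that $N\ge K$. Fix $n\in\{0,\dots,N-K\}$, and consider the window of files $V_i=W_{n+i}$, $1\le i\le K$. Let $Y_\lambda$ be the signal of $c$ when each user $k\le K+1-\lambda$ requests $V_{k+\lambda-1}$ and all other users in the network request $V_1$. We claim that
\begin{equation}
\label{Eqn:Window}
\sum_{k=1}^K\sum_{i=k}^KI(Z_k;W_{n+i}\mid W_{<n+i})
\ge\sum_{\lambda=1}^s\Bigl(\sum_{i=\lambda}^KH(W_{n+i}\mid W_{<n+i},B_{w_\lambda})-\lambda R_{w_\lambda}\Bigr)-o(1).
\end{equation}
In both cases below we use that, by~\eqref{Eqn:Facts},
\begin{equation}
\label{Eqn:Charge}
H(V_{\ge\lambda}\mid C,V_{<\lambda},Y_{\le\lambda},B_{w_\lambda})
\ge H(V_{\ge\lambda}\mid C,V_{<\lambda},B_{w_\lambda})-\lambda R_{w_\lambda}-o(1).
\end{equation}

\subsection{Request-Only Delivery}

The mirror contents may depend on files after the window, so we replace them with a conditional copy, as in~\cite{ZY}. Let $(\tilde B_w)_w$ have the same joint distribution with $W_{\le n+K}$ as $(B_w)_w$, and let it be conditionally independent of the library given $W_{\le n+K}$. Apply Lemma~\ref{Lem:Stair} with $C=W_{\le n}$ and $A_\lambda=(Y_{\le\lambda},\tilde B_{w_\lambda})$.

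The signals $Y_\lambda$ are functions of the window. This has two consequences. First,
\[
H(Z_k\mid C,V_{\le K},A_s)=H(Z_k\mid W_{\le n+K}),
\]
so the left-hand sides of~\eqref{Eqn:Stair} and~\eqref{Eqn:Window} agree. Second, the right-hand side of~\eqref{Eqn:Stair} does not change when $\tilde B$ is replaced by $B$. Now~\eqref{Eqn:Charge} and the chain rule give~\eqref{Eqn:Window}.

\subsection{File-Wise Placement}

Let $C$ consist of all files outside the window, and apply Lemma~\ref{Lem:Stair} with $A_\lambda=(Y_{\le\lambda},B_{w_\lambda})$. Then $H(Z_k\mid C,V_{\le K},A_s)=0$. The files are independent and are cached separately, so
\begin{align*}
H(Z_k\mid C,V_{<k})&=\sum_{i=k}^KI(Z_k;W_{n+i}\mid W_{<n+i}),\\
H(V_{\ge\lambda}\mid C,V_{<\lambda},B_w)&=\sum_{i=\lambda}^KH(W_{n+i}\mid W_{<n+i},B_w).
\end{align*}
Together with~\eqref{Eqn:Charge}, this again gives~\eqref{Eqn:Window}.

\subsection{Summing over Windows}

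Sum~\eqref{Eqn:Window} over $n=0,\dots,N-K$. On the left, each of the $K(K+1)/2$ pairs $(k,i)$ contributes at most $H(Z_k)\le\nu N+o(1)$. On the right, for fixed $\lambda$ and $i$, the sum contains all but $K-1$ terms of the chain rule for $H(W\mid B_{w_\lambda})$. It is therefore at least $a_{w_\lambda}N-K-o(1)$. There are at most $N$ windows. Dividing by $N$ and letting $\varepsilon\to0$ yields
\[
\frac{K(K+1)}2\Bigl(\nu+\frac KN\Bigr)\ge\sum_{\lambda=1}^s\bigl((K+1-\lambda)a_{w_\lambda}-\lambda R_{w_\lambda}\bigr),
\]
which implies~\eqref{Eqn:Key}. \hfill\IEEEQED

\section{Lower Bound for Linear Placement}
\label{App:Linear}

Now the signals may depend on the whole library, and the argument with windows no longer applies. We instead condition on a chain of subspaces that is adapted to the caches.

We identify a space of linear functionals on the library with the random variable consisting of their values. The entropy of a subspace is then its dimension divided by $F$. The files, the $Z_k$, and the $B_w$ are subspaces, and $W$ is the whole space. We repeatedly use that two subspaces are conditionally independent given their intersection. The signal $Y$ need not be linear.

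\subsection{From Subspaces to Arbitrary Signals}

The following lemma is the entropy form of the fact that Brascamp--Lieb inequalities on finite abelian groups are extremized by subgroups~\cite{Christ,BJ}. We include the usual convolution argument.

\begin{lemma}
\label{Lem:BL}
Let $E$ and $L_1,\dots,L_m$ be subspaces of a subspace $E'$, let $b\ge0$, and put
\[
h(U)\defeq bH(E'\mid U)-\sum_{t=1}^mH(L_t\mid U).
\]
If $h(A)\le h(E)$ for every subspace $A$ with $E\subseteq A\subseteq E'$, then $h(E,Y)\le h(E)$ for every random variable $Y$.
\end{lemma}

\begin{IEEEproof}
The values of $E'$ form a finite vector space, on which $E$ and the $L_t$ are linear maps. Let $G$ be the kernel of $E$. Given the values of $E$ and $Y$, the variable $E'$ is supported on a coset of $G$. Entropy is invariant under translation. It thus suffices to show that
\[
J(\xi)\defeq bH(\xi)-\sum_tH(L_t\xi)\le h(E)
\]
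for every random element $\xi$ of $G$.

By compactness, we can choose $\xi$ with the largest entropy among the maximizers of $J$. Let $\xi'$ be an independent copy. Then
\begin{align*}
2H(\xi)&=H(\xi+\xi')+H(\xi\mid\xi+\xi'),\\
2H(L_t\xi)&\ge H\bigl(L_t(\xi+\xi')\bigr)+H(L_t\xi\mid\xi+\xi').
\end{align*}
So $2J(\xi)$ is at most $J(\xi+\xi')$ plus the average of $J$ over the conditional distributions of $\xi$ given $\xi+\xi'$. This forces $\xi+\xi'$ to be a maximizer too.

It follows that $H(\xi+\xi')\le H(\xi)=H(\xi+\xi'\mid\xi')$, so $\xi+\xi'$ is independent of $\xi'$. The distribution of $\xi$ is therefore invariant under differences of points in its support, and hence is uniform on a coset of a subgroup of $G$. As $q$ is prime, this subgroup is the kernel of a subspace $A$ with $E\subseteq A\subseteq E'$. Thus $J(\xi)=h(A)\le h(E)$.
\end{IEEEproof}

\subsection{A Telescoping Sum}

Write $B_j$ for $B_{w_j}$, so that $B_1\subseteq\dots\subseteq B_s$. For $0\le k\le K$, $1\le\lambda\le s+1$, and a subspace $A$, define
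\begin{equation}
f_{k,\lambda}(A)\defeq\sum_{j=\lambda}^sH(W\mid A,B_j)-\sum_{l=1}^kH(Z_l\mid A),
\qquad
\Phi_{k,\lambda}\defeq\max_Af_{k,\lambda}(A).
\end{equation}
Taking $A$ to be the whole space or the zero space shows that
\begin{gather*}
\Phi_{k,s+1}=0,\qquad\Phi_{K,\lambda}\ge0,\qquad\Phi_{0,\lambda}=\sum_{j=\lambda}^sH(W\mid B_j),\\
\Phi_{k,1}\ge\sum_{j=1}^sH(W\mid B_j)-k\nu N-o(1).
\end{gather*}
Consequently,
\begin{align}
\sum_{\lambda=1}^s\sum_{k=1}^K(\Phi_{k,\lambda}-\Phi_{k-1,\lambda+1})
&=\sum_{k=1}^K\Phi_{k,1}+\sum_{\lambda=2}^s\Phi_{K,\lambda}-\sum_{\lambda=2}^{s+1}\Phi_{0,\lambda}\nonumber\\
&\ge N\sum_{j=1}^s(K+1-j)a_{w_j}-\frac{K(K+1)}2\nu N-o(1).
\label{Eqn:Telescope}
\end{align}
We will show that, for each $\lambda\le s$,
\begin{equation}
\label{Eqn:Step}
\sum_{k=1}^K(\Phi_{k,\lambda}-\Phi_{k-1,\lambda+1})\le N\Bigl(R_{w_\lambda}+\sum_{j=\lambda}^sR_{w_j}\Bigr)+K^3+o(1).
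\end{equation}
When~\eqref{Eqn:Step} is summed over $\lambda$, the rate $R_{w_j}$ appears $j+1$ times, and the error terms add up to at most $K^4+o(1)$. Comparing with~\eqref{Eqn:Telescope} then gives~\eqref{Eqn:Key}.

\subsection{Choice of the Demand}

Fix $\lambda$ and write $f_k=f_{k,\lambda}$. We construct subspaces $E_1\subseteq\dots\subseteq E_{K+1}$ and requests $d_1,\dots,d_K$.

Let $E_1$ be a maximizer of $f_1$ that contains $B_\lambda$. One exists because adding $B_\lambda$ to a subspace cannot decrease $f_1$. Given $E_k$, let $d_k$ maximize $H(W_{d_k}\mid E_k,Z_k)$. For $k<K$, let $E_{k+1}$ maximize $f_{k+1}$ among the subspaces that contain $E_k+W_{d_k}$. Finally, let $E_{K+1}=W$. By construction, for $k\le K$,
\begin{equation}
\label{Eqn:Stable}
f_k(A)\le f_k(E_k)\qquad\text{for all } A\supseteq E_k.
\end{equation}

Each $E_k$ is also nearly a global maximizer:
\begin{equation}
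\label{Eqn:Near}
f_k(E_k)\ge\Phi_{k,\lambda}-(k-1)s.
\end{equation}
To see this, note that $A\mapsto H(A)$ is modular on subspaces and that $A\mapsto H(A+B)$ is submodular for every subspace $B$. Hence each $f_k$ is supermodular. Assume~\eqref{Eqn:Near} for some $k<K$, and let $A$ be a global maximizer of $f_{k+1}$. Then
\begin{align*}
f_{k+1}(A+E_k)-\Phi_{k+1,\lambda}
&\ge f_{k+1}(E_k)-f_{k+1}(A\cap E_k)\\
&\ge f_k(E_k)-f_k(A\cap E_k)\\
&\ge-(k-1)s.
\end{align*}
The second inequality holds because $f_{k+1}-f_k=-H(Z_{k+1}\mid\cdot)$ is nondecreasing. Adding the file $W_{d_k}$ to $A+E_k$ lowers $f_{k+1}$ by at most $s$. This proves~\eqref{Eqn:Near} for $k+1$.

Using~\eqref{Eqn:Near}, $s\le K$, and $B_\lambda\subseteq E_k$, we find
\begin{align}
\Phi_{k,\lambda}-\Phi_{k-1,\lambda+1}
&\le f_{k,\lambda}(E_k)-f_{k-1,\lambda+1}(E_k)+K^2\nonumber\\
&=H(W\mid E_k,Z_k)+K^2\nonumber\\
&\le N\,H(W_{d_k}\mid E_k,Z_k)+K^2 .
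\label{Eqn:File}
\end{align}

\subsection{Bounding the Signal}

Let $Y$ be the signal of $c$ when user $k$ requests $d_k$ for $k=1,\dots,K$, the other requests being arbitrary. Since $W_{d_k}\subseteq E_{k+1}$,
\begin{align}
H(W_{d_k}\mid E_k,Z_k)
&\le I(Y;E_{k+1}\mid E_k,Z_k)+o(1)\nonumber\\
&\le H(Y\mid E_k)-H(Y\mid E_{k+1})+I(Y;Z_k\mid E_{k+1})+o(1).
\label{Eqn:Decode}
\end{align}
Summed over $k$, the first two terms give $H(Y\mid E_1)\le R_{w_\lambda}+o(1)$. In view of~\eqref{Eqn:File}, the bound~\eqref{Eqn:Step} follows once we show that
\begin{equation}
\label{Eqn:Side}
\sum_{k=1}^KI(Y;Z_k\mid E_{k+1})\le\sum_{j=\lambda}^sR_{w_j}+o(1).
\end{equation}

For $1\le i\le K$, define
\[
Z_{l,i}\defeq(Z_l+E_i)\cap E_{i+1},\qquad B_{j,i}\defeq(B_j+E_i)\cap E_{i+1}.
\]
Since $Z_l+E_i$ and $E_{i+1}$ are conditionally independent given $Z_{l,i}$,
\begin{align*}
I(Y;Z_l\mid E_i)
&=I(Y;Z_{l,i}\mid E_i)+I(Y;Z_l\mid Z_{l,i})\\
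&\le I(Y;Z_{l,i}\mid E_i)+I(Y,E_{i+1};Z_l\mid Z_{l,i})\\
&=I(Y;Z_{l,i}\mid E_i)+I(Y;Z_l\mid E_{i+1}).
\end{align*}
Iterating this, and using $I(Y;Z_l\mid E_{K+1})=0$, gives
\begin{equation}
\label{Eqn:Graded}
\sum_{k=1}^KI(Y;Z_k\mid E_{k+1})\le\sum_{i=1}^K\sum_{l=1}^iI(Y;Z_{l,i}\mid E_i).
\end{equation}

For fixed $i$, we apply Lemma~\ref{Lem:BL} with $E=E_i$, $E'=E_{i+1}$, and
\[
h(U)=\sum_{j=\lambda}^s\bigl(H(E_{i+1}\mid U)-H(B_{j,i}\mid U)\bigr)-\sum_{l=1}^iH(Z_{l,i}\mid U).
\]
To check its hypothesis, let $E_i\subseteq A\subseteq E_{i+1}$. Then $A\cap(B_j+E_i)=A\cap B_{j,i}$ and $A\cap(Z_l+E_i)=A\cap Z_{l,i}$. Therefore
\begin{align*}
h(E_i)-h(A)
&=\sum_{j=\lambda}^sH(A\mid B_{j,i})-\sum_{l=1}^iI(A;Z_{l,i}\mid E_i)\\
&=\sum_{j=\lambda}^sH(A\mid E_i,B_j)-\sum_{l=1}^iI(A;Z_l\mid E_i)\\
&=f_i(E_i)-f_i(A),
\end{align*}
which is nonnegative by~\eqref{Eqn:Stable}. The lemma gives $h(E_i,Y)\le h(E_i)$, and hence
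\[
\sum_{l=1}^iI(Y;Z_{l,i}\mid E_i)
\le\sum_{j=\lambda}^sI(Y;E_{i+1}\mid B_{j,i})
\le\sum_{j=\lambda}^sI(Y;E_{i+1}\mid E_i,B_j).
\]
The last step holds because $B_j+E_i$ and $E_{i+1}$ are conditionally independent given $B_{j,i}$.

Finally, sum over $i$. For each $j$, the terms on the right add up to $H(Y\mid E_1,B_j)\le R_{w_j}+o(1)$. Together with~\eqref{Eqn:Graded}, this proves~\eqref{Eqn:Side} and completes the proof of Proposition~\ref{Prop:Key}. \hfill\IEEEQED

\section{Proof of Theorem~\ref{Thm:General}}
\label{App:General}

We keep the notation of Section~\ref{Sec:ProofConverse}. The claim is trivial for $N<K$, so let $m=\lfloor N/K\rfloor\ge1$. Let $V_1,\dots,V_K$ be disjoint blocks of $m$ files each. Fewer than $K$ files are left over.

Let $Y_\lambda$ consist of $m$ signals of $c$. In the $t$th of them, each user $k\le K+1-\lambda$ requests the $t$th file of block $V_{k+\lambda-1}$. For $s\le K$ and $w_1\succeq\dots\succeq w_s$, apply Lemma~\ref{Lem:Stair} with constant $C$ and $A_\lambda=(Y_{\le\lambda},B_{w_\lambda})$. The left-hand side of~\eqref{Eqn:Stair} is at most $K\nu N+o(1)$. On the right,
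\begin{align*}
H(V_{\ge\lambda}\mid V_{<\lambda},A_\lambda)
&\ge H(W\mid B_{w_\lambda})-K-(\lambda-1)m-\lambda mR_{w_\lambda}-o(1)\\
&\ge N\Bigl(a_{w_\lambda}-\frac\lambda K(1+R_{w_\lambda})\Bigr)-K-o(1).
\end{align*}

Let $\bar g(y)\defeq\max_{w\preceq c}[a_w-y(1+R_w)]^+$, which is nonincreasing and at most one. Choose $w_\lambda=w(\lambda/K)$ as in Lemma~\ref{Lem:Monotone}, and let $s$ be the number of $\lambda\in\{1,\dots,K\}$ with $\bar g(\lambda/K)>0$. We obtain
\[
\nu\ge\frac1K\sum_{\lambda=1}^K\bar g\Bigl(\frac\lambda K\Bigr)-\frac KN
\ge\int_0^1\bar g(y)\,dy-\frac1K-\frac KN .
\]
Since $a_w\ge(1-y)a_w$, the integral is at least $\frac12\nu_c^\star(\bm\mu,\bm R+\bm1)$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{Thm:Tension}}
\label{App:Tension}

Write $K=K_2$. Let $B$ consist of the content of the mirror and the signals of the server for all $N^K$ demands. Since $R_1=0$, we have $H(B)\le N/2+o(1)$. Every signal $Y_{\bm d}$ of the mirror is a function of $B$.

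User $k$ can decode every file from $(B,Z_k)$, so $H(B,Z_k)\ge N-o(1)$. As $H(Z_k)\le N/2+o(1)$, it follows that
\[
H(B)=N/2+o(1),\qquad I(B;Z_k)=o(1).
\]

Let $W^{(1)},\dots,W^{(K)}$ be copies of the library that are conditionally independent given $B$, each having the same joint distribution with $B$ as $W$. Let $Z_k'$ be the cache content of user $k$ computed from $W^{(k)}$, and put $Z'=(Z_1',\dots,Z_K')$. Conditional independence gives $I(B;Z')\le\sum_kI(B;Z_k')=o(1)$. Hence
\[
e\defeq H(B\mid Z')=N/2+o(1).
\]

We choose the requests one at a time. Write $V_k=W^{(k)}_{d_k}$ and $h_k=H(V_{\le k}\mid Z')$, with $h_0=0$. Suppose that $d_1,\dots,d_{k-1}$ have been chosen. Since $B$ is a function of $W^{(k)}$,
\[
\sum_{n=1}^NH(W_n^{(k)}\mid Z',V_{<k})\ge H(B\mid Z',V_{<k})\ge e-h_{k-1}.
\]
So there is a request $d_k$ with $h_k-h_{k-1}\ge(e-h_{k-1})/N$. By induction,
\[
h_K\ge e\Bigl(1-\Bigl(1-\frac1N\Bigr)^K\Bigr)=\frac eN\sum_{i=0}^{K-1}\Bigl(1-\frac1N\Bigr)^i .
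\]

The signal $Y_{\bm d}$ is a function of $B$, so it is the same for all copies. Thus $(Y_{\bm d},Z_k')$ determines $V_k$ up to vanishing error, for every $k$. This gives $H(Y_{\bm d})\ge h_K-o(1)$, and letting $\varepsilon\to0$ proves~\eqref{Eqn:Tension}. The bound is nondecreasing in $N$ and $K$, and it equals $19/18$ for $N=K=3$. \hfill\IEEEQED

\end{document}
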